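\documentclass[a4paper,11pt]{article}

\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist[enumerate]{label=(\arabic*)}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\phi}{\varphi}
\newcommand{\ve}{\varnothing}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\op}[1]{\langle #1\rangle}
\newcommand{\B}{\Box}
\newcommand{\D}{\Diamond}
\newcommand{\bb}{\blacksquare}
\newcommand{\bd}{\blacklozenge}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\gf}{\mathbb{F}}
\newcommand{\ax}[1]{\mathsf{#1}}
\newcommand{\TL}[1]{\mathsf{#1}_t}
\newcommand{\NExt}{\mathop{\mathsf{NExt}}}
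\newcommand{\Z}{\mathsf{Z}}
\newcommand{\md}{\vDash}
\newcommand{\nmd}{\nvDash}

\title{A short proof that most properties are undecidable in $\NExt\TL{Grz}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the criterion of Chen and Takahashi for a property to
be undecidable in the lattice $\NExt\TL{Grz}$ of extensions of the Grzegorczyk
tense logic. The criterion covers tabularity, Kripke completeness, the finite
model property, and decidability. Our reduction starts from the word problem of
a semigroup, whose multiplication we encode in a poset of depth~$3$. Kripke
incompleteness comes from one axiom, which denies that a certain positive
formula has a fixed point. The same reduction yields infinitely many tabular
logics with an undecidable coincidence problem.
\end{abstract}

\section{Introduction}

This paper is about the problem of recognizing, from a finite axiomatization,
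whether an extension of the Grzegorczyk tense logic $\TL{Grz}$ has a given
property. For modal logics, questions of this kind have a long history, for
which see \cite[Chapter~17]{CZ97}. Thomason \cite{Tho82} proved that Kripke
completeness cannot be recognized among normal modal logics. Chagrov developed
a general method, based on Minsky machines, that applies to many other
properties. It shows, for instance, that the finite model property (FMP) and
decidability are undecidable in $\NExt\mathsf{Grz}$ \cite{CZ93}. Tabularity, in
contrast, is decidable above $\mathsf{S4}$ \cite{Mak75}.

In the tense setting, Chagrov and Shehtman \cite{CS95} showed that tabularity
and consistency are undecidable in $\NExt\TL{K4}$. Chen and Takahashi
\cite{CTa} added Kripke completeness, the FMP, and decidability to this list. In
\cite{CTb} they passed to the much smaller lattice $\NExt\TL{Grz}$. They proved
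a general undecidability criterion for it, and found infinitely many tabular
logics in it with an undecidable coincidence problem. As far as we know, theirs
is the only previous proof of these two theorems.

We prove both theorems, exactly as stated in \cite{CTb}, by a simpler argument.
The difficulty over $\TL{Grz}$ is that frames are reflexive, so that no
non-trivial set is defined by a variable-free formula. In \cite{CTb}, a counter
of a Minsky machine is therefore stored as a triple of points on an infinite
ladder. Much of the proof consists in designing and verifying formulas that
recognize such triples, move them, and attach them to configurations. Kripke
incompleteness is then shown by rebuilding the ladder inside an arbitrary Kripke
frame. Two observations remove all of this.

First, \emph{any} finite family of maps on a set $T$ can be encoded in a poset
of depth~$3$. We attach a finite zigzag to every $x\in T$, and put the value of
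the $i$-th map at $x$ below the $i$-th peak. The image operator of each map then
becomes definable on all subsets of $T$ at once. Taking the multiplications of a
semigroup as the maps, we need only one equivalence for each defining relation.

Second, in a Kripke frame every positive formula has a fixed point, by the
Knaster--Tarski theorem. In a general frame this may fail: the only solution of
$N=\set{0}\cup(N+2)$ is neither finite nor cofinite. An axiom denying the
existence of a fixed point thus gives Kripke incompleteness, with no analysis of
the Kripke frames of the logic.

Several ingredients come from earlier work. The shape of the reduction is
Chagrov's: a logic either collapses to a fixed one or is valid in a fixed
general frame. From \cite{CTb} we take the formula $\phi^*$ and the notion of a
good valuation, together with the use of a low point $e$ that makes the value of
$\bd\D\phi^*$ the same for all good valuations. Writing semigroup relations as
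modal axioms is a classical device; see \cite{KW99} and the references there.
Encoding several relations in one goes back to Thomason \cite{Tho74}, as does
the use of finite and cofinite sets to obtain incompleteness \cite{Tho72}. What
we add is the zigzag encoding and its combination with the fixed point axiom. We
have not seen that axiom elsewhere, although it may be folklore. The proof of
the criterion uses no lemma of \cite{CTa,CTb}. Beyond the basics of Kripke
semantics, it relies only on the Markov--Post and Knaster--Tarski theorems.

Section~\ref{sec:prelim} fixes notation and recalls these results. In
Section~\ref{sec:main}, we state the main theorems and their consequences, and
then give the frame, the simulation, and the reduction.

\section{Preliminaries}\label{sec:prelim}

\subsection{Tense logics}

We follow the notation of \cite{CTb}; for general background, see \cite{CZ97}.
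The language has two boxes $\B$ and $\bb$, with duals $\D$ and $\bd$. The least
normal bimodal logic containing $p\to\B\bd p$ and $p\to\bb\D p$ is $\TL{K}$, and
its normal extensions are the \emph{tense logics}. We write $L\oplus\Gamma$ for
the tense logic generated by $L\cup\Gamma$, and $\NExt L$ for the lattice of
tense logics containing $L$. Tense logics are closed under replacement of
provable equivalents.

Given a relation $R$ on a non-empty set $W$ and $Y\subseteq W$, put
$\up Y=R[Y]$ and $\dn Y=R^{-1}[Y]$. A \emph{general frame} is a triple
$(W,R,A)$, where $A$ is a Boolean subalgebra of $\mathcal{P}(W)$ closed under
$\up$ and $\dn$. It is a \emph{Kripke frame} if $A=\mathcal{P}(W)$. Valuations
take their values in $A$, and
\[
  V(\D\phi)=\dn V(\phi),\qquad V(\bd\phi)=\up V(\phi).
\]
The formulas valid in a general frame form a tense logic. A logic is
\emph{Kripke complete} if it contains every formula valid in all its Kripke
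frames, and \emph{tabular} if it is the logic of one finite frame.

Let $\phi^\partial$ be $\phi$ with $\B$ and $\bb$ exchanged. Put
$\Delta^{\le0}\phi=\phi$ and
$\Delta^{\le n+1}\phi=\Delta^{\le n}\phi\vee\D\Delta^{\le n}\phi\vee
\bd\Delta^{\le n}\phi$. We need the following formulas:
\begin{gather*}
  \ax{grz}=\B(\B(p\to\B p)\to p)\to p,\qquad
  \ax{br}_n=\Delta^{\le n+1}p\to\Delta^{\le n}p,\\
  \ax{bd}_1=\D\B q_0\to q_0,\qquad
  \ax{bd}_{n+1}=\D(\B q_n\wedge\neg\ax{bd}_n)\to q_n,\\
  \ax{bw}_n=\bigwedge_{i\le n}\D p_i\to
  \bigvee_{i\ne j\le n}\D(p_i\wedge(p_j\vee\D p_j)).
\end{gather*}
The logic $\TL{Grz}=\TL{K}\oplus\set{\ax{grz},\ax{grz}^\partial}$ extends
$\TL{S4}$ and is valid in every poset without infinite chains. A poset validates
$\ax{bd}_n$ iff its chains have at most $n$ points. It validates $\ax{bw}_n$
(resp.\ $\ax{bw}_n^\partial$) iff no set $\up\set{w}$ (resp.\ $\dn\set{w}$)
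contains an antichain of $n+1$ points. A connected poset validates $\ax{br}_n$
iff any two points are at most $n$ steps apart, a step being a move to a
comparable point.

For $d\ge7$, let
\[
  B_d=\TL{Grz}\oplus\set{\ax{bw}_5^\partial,\ax{br}_d}
  \qquad\text{and}\qquad
  L_d=B_d\oplus\set{\ax{bd}_2,\ax{bw}_2}.
\]
The next fact is a special case of a result of Chen quoted in
\cite[Section~2.1]{CTb}. It is needed only for applying the criterion, not for
proving it. We include a proof from standard facts, all of which can be found in
\cite{CZ97}.

\begin{proposition}\label{prop:tab}
The logics $L_d$, $d\ge7$, are tabular and pairwise distinct.
\end{proposition}

\begin{proof}
By Segerberg's theorem, transitive unimodal logics of finite depth have the FMP.
The finite rooted frames of $\mathsf{Grz}\oplus\set{\ax{bd}_2,\ax{bw}_2}$ have at
most three points. So this logic, and hence $L_d$, contains the formula
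$\ax{alt}_3$, which allows each point at most three successors. The axioms of
$\TL{S4}$ and the formulas $\ax{alt}_3$, $\ax{bd}_2$, $\ax{bw}_5^\partial$,
$\ax{br}_d$ are canonical. Hence, in the canonical frame of $L_d$, each point
has at most three successors, its predecessors form at most six clusters of size
at most three, and each connected component has diameter at most $d$. The
components thus have bounded finite size. Each of them validates $L_d$, since
all its subsets are defined in it by formulas, and each non-theorem fails in one
of them. So $L_d$ is the logic of a finite disjoint union of components.

Finally, a zigzag with $d+2$ points refutes $\ax{br}_d$ and validates $L_{d'}$
for all $d'>d$.
\end{proof}

We also use the Knaster--Tarski theorem \cite{Tar55}: every monotone map
$h\colon\mathcal{P}(X)\to\mathcal{P}(X)$ has a fixed point, namely
$\bigcap\set{Y:h(Y)\subseteq Y}$.

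\subsection{Decision problem of properties}

A \emph{property} is a set $P$ of logics. It is \emph{decidable in $\NExt L$} if
some algorithm tells, for each formula $\phi$, whether $L\oplus\phi\in P$.
\emph{Coincidence with $L'$} is the property $\set{L'}$. A property undecidable
in $\NExt(L\oplus\psi)$ is undecidable in $\NExt L$, because
$(L\oplus\psi)\oplus\phi=L\oplus(\psi\wedge\phi)$.

\subsection{The word problem for semigroups}

Let $\Sigma$ be a finite alphabet, $\Sigma^+$ the set of non-empty words over
it, and $\Pi\subseteq\Sigma^+\times\Sigma^+$ a finite set. Let $\approx$ be the
least equivalence relation on $\Sigma^+$ such that $wyw'\approx wzw'$ for all
$(y,z)\in\Pi$ and all possibly empty words $w,w'$. It is compatible with
concatenation. We write $[u]$ for the class of $u$, and $S$ for the semigroup
$\Sigma^+/{\approx}$.

\begin{theorem}[Markov \cite{Mar47}, Post \cite{Pos47}]\label{thm:MP}
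There are $\Sigma$ and $\Pi$ for which the relation $\approx$ is undecidable.
\end{theorem}

An explicit example, due to Tseytin, has five letters and seven relations
\cite{NB24}.

\section{Undecidable Properties in
\texorpdfstring{$\NExt\TL{Grz}$}{NExt Grzt}}\label{sec:main}

\subsection{Main theorems}

The two theorems below are the main theorems of \cite{CTb}.

\begin{theorem}[Main Theorem 1]\label{thm:main}
A property $P$ is undecidable in $\NExt\TL{Grz}$ whenever
\begin{enumerate}
\item $\TL{Grz}\oplus\set{\ax{bd}_2,\ax{bw}_2,\ax{bw}_5^\partial,\ax{br}_7}$,
  that is, $L_7$, has $P$, and
\item every logic in $\NExt\TL{Grz}$ that has $P$ is Kripke complete or
  decidable.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:list}
Tabularity, local tabularity, the FMP, decidability, elementarity, canonicity,
and Kripke completeness are undecidable in $\NExt\TL{Grz}$, and hence in
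$\NExt\TL{S4}$.
\end{corollary}

\begin{proof}
Being tabular, $L_7$ has all these properties. Each of them other than
decidability entails Kripke completeness.
\end{proof}

\begin{theorem}[Main Theorem 2]\label{thm:main2}
For every $d\ge7$, coincidence with $L_d$ is undecidable in $\NExt\TL{Grz}$.
Thus infinitely many tabular extensions of $\TL{Grz}$ have an undecidable
coincidence problem.
\end{theorem}

The consequences for bi-superintuitionistic logics drawn in
\cite[Section~4.1]{CTb} depend only on these statements, so we do not repeat
them.

From now on, $\Sigma$ and $\Pi$ are as in Theorem~\ref{thm:MP}, and the letters
are named so that $\Sigma=\set{4,\dots,k}$. The proof has three steps.
\begin{enumerate}
\item In Section~\ref{sec:frame}, we encode $S$ in a general frame $\gf$.
\item In Section~\ref{sec:sim}, we express multiplication in $S$ by formulas.
\item In Section~\ref{sec:red}, we define logics $L_d(u,v)$ that equal $L_d$ if
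  $u\approx v$, and are Kripke incomplete and undecidable otherwise.
\end{enumerate}

\subsection{The general frame \texorpdfstring{$\gf$}{F} and good valuations}
\label{sec:frame}

Let $T$ be the disjoint union of $S$ and $\omega$, and let $e$ be a new point.
Define maps $f_1,\dots,f_k$ on $T$ as follows, where $x\in T$, $n\in\omega$,
$w\in\Sigma^+$, and $a\in\Sigma$:
\begin{gather*}
  f_1(x)=e,\qquad f_2(x)=x,\qquad f_3(n)=n+1,\qquad f_3([w])=[w],\\
  f_a(0)=[a],\qquad f_a([w])=[aw],\qquad f_a(n)=n\ \text{ if }n\ge1.
\end{gather*}
So $0$ acts as an identity adjoined to $S$, and it is the only element of $T$
outside the range of $f_3$. For a word $u=a_1\cdots a_m\in\Sigma^+$, put
$f_u=f_{a_1}\circ\dots\circ f_{a_m}$. Then $f_u(0)=[u]$, $f_u([w])=[uw]$, and
$f_u(n)=n$ for $n\ge1$. In particular, $u\approx v$ implies $f_u=f_v$.

\begin{definition}
The general frame $\gf=(W,\le,A)$ is given as follows; see
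Figure~\ref{fig:frame}.
\begin{itemize}
\item $W$ consists of $e$, the elements of $T$, and, for each $x\in T$, new
  points $x_0,\dots,x_k$ (\emph{peaks}) and $x'_1,\dots,x'_k$ (\emph{valleys}),
  which form the \emph{zigzag of $x$}.
\item $\le$ is the partial order generated by
  \[
    e<x,\qquad f_i(x)<x_i,\qquad x_{i-1}>x'_i<x_i
    \qquad(x\in T,\ 1\le i\le k).
  \]
\item $A$ consists of all $U\subseteq W$ such that each of the sets
  $U\cap\omega$, $\set{n\in\omega:n_i\in U}$, and $\set{n\in\omega:n'_i\in U}$
  is finite or cofinite in $\omega$.
\end{itemize}
\end{definition}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.95,
  pt/.style={circle,draw,inner sep=1.5pt},
  cone/.style={circle,draw,fill,inner sep=1.5pt}]
  \node[pt,label=above:$x_0$] (p0) at (0,3) {};
  \node[cone,label=above:$x_1$] (p1) at (2,3) {};
  \node[cone,label=above:$x_2$] (p2) at (4,3) {};
  \node[cone,label=above:$x_3$] (p3) at (6,3) {};
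  \node[cone,label=above:$x_k$] (pk) at (10,3) {};
  \node[pt,label=below:$x'_1$] (v1) at (1,2.3) {};
  \node[pt,label=below:$x'_2$] (v2) at (3,2.3) {};
  \node[pt,label=below:$x'_3$] (v3) at (5,2.3) {};
  \node[pt,label=below:$x'_4$] (v4) at (7,2.3) {};
  \node[pt,label=below:$x'_k$] (vk) at (9,2.3) {};
  \node at (8,2.6) {$\cdots$};
  \node[cone,label=right:$x$] (t2) at (4,1) {};
  \node[cone,label=right:$f_3(x)$] (t3) at (6,1) {};
  \node[cone,label=right:$f_k(x)$] (tk) at (10,1) {};
  \node[cone,label=below:$e$] (e) at (3,-0.3) {};
  \draw (p0)--(v1)--(p1)--(v2)--(p2)--(v3)--(p3)--(v4)--(7.45,2.62);
  \draw (8.55,2.62)--(vk)--(pk);
  \draw (e)--(p1) (e)--(t2)--(p2) (e)--(t3)--(p3) (e)--(tk)--(pk);
\end{tikzpicture}
\caption{The zigzag of $x\in T$ and the points below it. The black points lie in
$D=\up\set{e}$. The points $x,f_3(x),\dots,f_k(x)$ need not be distinct.}
\label{fig:frame}
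\end{figure}

Peaks are maximal and valleys are minimal. The points strictly below $x_i$ are
its one or two adjacent valleys and, if $i\ge1$, the points $f_i(x)$ and $e$.
We put
\[
  D=\up\set{e}=\set{e}\cup T\cup\set{x_i:x\in T,\ 1\le i\le k}.
\]

To see that $\gf$ is a general frame, say that the points $n$, $n_i$, $n'_i$
have \emph{level} $n\in\omega$. A set is in $A$ iff it looks the same on all
sufficiently large levels, so $A$ is a Boolean algebra. A point of level $n\ge1$
is comparable only with $e$ and with points of levels $n-1$, $n$, $n+1$, in a
pattern that does not depend on $n$. Hence, if $U$ looks the same on all levels
$\ge m$, then $\up U$ and $\dn U$ look the same on all levels $\ge m+1$.

\begin{definition}[\cite{CTb}]
Let $\phi^*=\neg\ax{bd}_2\vee\neg\ax{bw}_2$. A valuation $V$ on $\gf$ is
\emph{good} if $V(\phi^*)\ne\ve$.
\end{definition}

Note that $L_d=B_d\oplus\neg\phi^*$.

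\begin{lemma}\label{lem:frame}
$\gf\md B_d$ for all $d\ge7$, and there is a good valuation on $\gf$.
\end{lemma}

\begin{proof}
Chains in $W$ have at most three points, so $\gf\md\TL{Grz}$. Each set
$\dn\set{w}$ is a union of at most three chains, so $\gf\md\ax{bw}_5^\partial$.
Each point is at most three steps from $e$, so $\gf\md\ax{br}_d$. Finally, take
any $x\in T$ and let $V(q_0)=\set{x_2}$ and $V(q_1)=W\setminus\set{e}$. Then
$\B q_1\wedge\neg\ax{bd}_1$ is true at $x$, so $\ax{bd}_2$ is false at $e$.
\end{proof}

\subsection{Semigroup simulation}\label{sec:sim}

The formulas below are all that we need to describe $\gf$. The operator $\Z$
walks along the zigzags, and $\Z^i$ is its $i$-th iterate.

\begin{definition}
For a formula $\psi$, let
\begin{align*}
  \delta&=\bd\D\phi^*, &
  \Z\psi&=\bd(\neg\delta\wedge\D\psi),\\
  \pi_0&=\neg\D\delta, &
  \pi_i&=\delta\wedge\Z^i\pi_0\wedge\neg\Z^{i-1}\pi_0 &&(1\le i\le k),\\
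  \tau&=\delta\wedge\D\pi_2\wedge\neg\pi_2\wedge\neg\D\pi_1, &
  \op{i}\psi&=\tau\wedge\D\bigl(\pi_i\wedge
     \Z^k(\pi_2\wedge\bd(\tau\wedge\psi))\bigr) &&(3\le i\le k).
\end{align*}
\end{definition}

\begin{lemma}\label{lem:def}
If $V$ is a good valuation on $\gf$, then
\begin{enumerate}
\item $V(\phi^*)\subseteq T\cup\set{e}$ and $V(\delta)=D$;
\item $V(\pi_i)=\set{x_i:x\in T}$ for $0\le i\le k$;
\item $V(\tau)=T$;
\item $V(\op{i}\psi)=f_i[V(\psi)\cap T]$ for $3\le i\le k$ and every formula
  $\psi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $\phi^*$ contains no past modality, its truth at $w$ depends only on
$\up\set{w}$. If $w$ is a peak or a valley, then $\up\set{w}$ is a single point
or a point below two maximal points. Both posets validate $\ax{bd}_2$ and
$\ax{bw}_2$. So $V(\phi^*)$ is a non-empty subset of $T\cup\set{e}$. Hence
$e\in\dn V(\phi^*)\subseteq T\cup\set{e}$, and $\up\dn V(\phi^*)=D$.

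(2) The complement of $D$ consists of the valleys and the peaks $x_0$. Every
valley $x'_i$ is below $x_i\in D$, while $x_0$ is maximal. This gives the case
$i=0$. By (1), $\Z$ acts on sets as $Y\mapsto\up(\dn Y\setminus D)$. This map
preserves unions. Applied to a segment of a zigzag that begins and ends with a
peak, it adds the next valley and the next peak on each side where the zigzag
continues. So $V(\Z^i\pi_0)$ is the union of the segments from $x_0$ to $x_i$,
for $x\in T$. For $i\ge1$, the points in $V(\Z^i\pi_0)$ but not in
$V(\Z^{i-1}\pi_0)$ are the $x'_i$ and the $x_i$, and only the latter are in $D$.

(3) The points of $D$ strictly below a peak $x_2$ are $e$ and the elements of
$T$. Among these, only $e$ is below a peak $x_1$.

(4) Let $X=V(\psi)\cap T$. The only element of $T$ below $x_2$ is $x$, so
$\pi_2\wedge\bd(\tau\wedge\psi)$ defines $\set{x_2:x\in X}$. Applying $\Z^k$
gives the whole zigzags of the elements of $X$, and the conjunct $\pi_i$ leaves
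$\set{x_i:x\in X}$. The only element of $T$ below $x_i$ is $f_i(x)$, so the
result is $f_i[X]$.
\end{proof}

For a word $u=a_1\cdots a_m$ over $\Sigma$, we write $\op{u}\psi$ for
$\op{a_1}\cdots\op{a_m}\psi$; this is $\psi$ if $u$ is empty. Let
$\nu=\neg\op{3}\top$. For a good valuation $V$, Lemma~\ref{lem:def}(4) gives
$V(\nu)\cap T=\set{0}$, and therefore
\begin{equation}\label{eq:words}
  V(\op{u}\psi)=f_u[V(\psi)\cap T]
  \quad\text{and}\quad
  V(\op{u}\nu)=\set{[u]}
  \qquad(u\in\Sigma^+).
\end{equation}

\begin{definition}
Fix a variable $p$ that does not occur in $\phi^*$, and so does not occur in
$\delta$, $\pi_i$, $\tau$, or $\nu$. For $u,v\in\Sigma^+$, let
\[
  Ax\Pi=\bigwedge_{(y,z)\in\Pi}(\op{y}p\leftrightarrow\op{z}p),
  \qquad
  \varepsilon_{u,v}=(\op{u}\nu\leftrightarrow\op{v}\nu).
\]
\end{definition}

\begin{lemma}\label{lem:sim}
Let $u,v\in\Sigma^+$.
\begin{enumerate}
\item $\gf\md Ax\Pi$.
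\item If $u\approx v$, then $\varepsilon_{u,v}\in\TL{K}\oplus Ax\Pi$.
\item If $u\not\approx v$, then $\varepsilon_{u,v}$ is false at $[u]$ under
  every good valuation on $\gf$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $(y,z)\in\Pi$. Under a good valuation, $\op{y}p$ and $\op{z}p$ have the
same value by \eqref{eq:words}, since $f_y=f_z$. Under any other valuation,
$\delta$ is false everywhere. As $y$ and $z$ are non-empty, both formulas have
$\delta$ as a conjunct, so they are false everywhere too.

(2) Provable equivalence is an equivalence relation, so we may assume that
$u=wyw'$ and $v=wzw'$ with $(y,z)\in\Pi$. Substituting $\op{w'}\nu$ for $p$ in
$Ax\Pi$ yields $\op{yw'}\nu\leftrightarrow\op{zw'}\nu$. Replacement of
equivalents under $\op{w}$ then yields $\varepsilon_{u,v}$.

(3) This is immediate from \eqref{eq:words}, since $[u]\ne[v]$.
\end{proof}

\subsection{Reduction}\label{sec:red}

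\begin{definition}
Let $\theta=\nu\vee\op{3}\op{3}p$. For $d\ge7$ and $u,v\in\Sigma^+$, let
\begin{align}
  L_d(u,v)=B_d
  &\oplus Ax\Pi \tag{I}\\
  &\oplus\bigl(\phi^*\to\bd\D\neg\varepsilon_{u,v}\bigr) \tag{II}\\
  &\oplus\bigl(\phi^*\to\bd\D\neg(p\leftrightarrow\theta)\bigr). \tag{III}
\end{align}
\end{definition}

Informally, (I) lists the relations of $S$. Provided that $\phi^*$ is satisfied,
(II) says that $u$ and $v$ differ, and (III) says that $\theta$ has no fixed
point. The axioms are finite in number and computable from $(u,v)$.

\begin{lemma}\label{lem:collapse}
If $u\approx v$, then $L_d(u,v)=L_d$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:sim}(2) and necessitation, $L_d(u,v)$ contains
$\bb\B\varepsilon_{u,v}$. With (II), this gives $\neg\phi^*\in L_d(u,v)$, so
$L_d\subseteq L_d(u,v)$. Conversely, $L_d$ contains $\neg\phi^*$, and hence (II)
and (III). By necessitation, it also contains $\neg\delta$. So it refutes both
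sides of every equivalence in $Ax\Pi$, and therefore contains (I).
\end{proof}

\begin{lemma}\label{lem:valid}
If $u\not\approx v$, then $\gf\md L_d(u,v)$. Consequently,
$\neg\phi^*\notin L_d(u,v)$.
\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:frame} and~\ref{lem:sim}(1), it remains to check (II) and
(III). Suppose that $\phi^*$ is true at $w$ under $V$. Then $V$ is good, and
$e\le w$ by Lemma~\ref{lem:def}(1). Since $e$ is below every element of $T$, a
formula $\bd\D\neg\chi$ is true at $w$ as soon as $\chi$ fails somewhere in $T$.

For (II), the formula $\varepsilon_{u,v}$ fails at $[u]\in T$ by
Lemma~\ref{lem:sim}(3). For (III), suppose that $p\leftrightarrow\theta$ holds
throughout $T$, and let $N=V(p)\cap\omega$. By Lemma~\ref{lem:def}(4),
\[
  N=V(\theta)\cap\omega=\set{0}\cup\set{n+2:n\in N}.
\]
So $N$ is the set of even numbers, which contradicts $V(p)\in A$.

The last claim holds because $\gf$ has a good valuation.
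\end{proof}

\begin{lemma}\label{lem:incomplete}
If $u\not\approx v$, then $L_d(u,v)$ is Kripke incomplete.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:valid}, it is enough to show that every Kripke frame $(X,R)$
validating (III) validates $\neg\phi^*$. Let $V$ be a valuation on $(X,R)$. For
$Y\subseteq X$, let $V_Y$ be $V$ with the value of $p$ changed to $Y$. The only
occurrence of $p$ in $\theta$ lies in the scope of $\wedge$, $\vee$, $\D$, and
$\bd$ alone. So the map $Y\mapsto V_Y(\theta)$ is monotone, and it has a fixed
point $Y$ by the Knaster--Tarski theorem. Under this $V_Y$, the formula
$p\leftrightarrow\theta$ is true everywhere, so the consequent of (III) is false
everywhere. Hence $V(\phi^*)=V_Y(\phi^*)=\ve$.
\end{proof}

\begin{lemma}\label{lem:undecidable}
If $u\not\approx v$, then $L_d(u,v)$ is undecidable.
\end{lemma}

\begin{proof}
Let $y,z\in\Sigma^+$. If $y\approx z$, then $\varepsilon_{y,z}\in L_d(u,v)$ by
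Lemma~\ref{lem:sim}(2). Otherwise, $\gf\nmd\varepsilon_{y,z}$ by
Lemmas~\ref{lem:frame} and~\ref{lem:sim}(3), so
$\varepsilon_{y,z}\notin L_d(u,v)$ by Lemma~\ref{lem:valid}. A decision
procedure for $L_d(u,v)$ would thus decide $\approx$.
\end{proof}

Both main theorems now follow.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $u\approx v$, then $L_7(u,v)=L_7$ by Lemma~\ref{lem:collapse}, and this logic
has $P$ by condition~(1). If $u\not\approx v$, then $L_7(u,v)$ is Kripke
incomplete and undecidable by Lemmas~\ref{lem:incomplete}
and~\ref{lem:undecidable}, so it lacks $P$ by condition~(2). From $(u,v)$ we can
compute a formula $\phi$ with $L_7(u,v)=\TL{Grz}\oplus\phi$. An algorithm for
$P$ would therefore decide $\approx$, contrary to Theorem~\ref{thm:MP}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
Since $\neg\phi^*\in L_d$, Lemmas~\ref{lem:collapse} and~\ref{lem:valid} show
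that $L_d(u,v)=L_d$ iff $u\approx v$. So coincidence with $L_d$ is undecidable.
The second claim follows from Proposition~\ref{prop:tab}.
\end{proof}

\begin{remark}
The argument gives slightly more than was stated. First, $\gf\md\ax{bd}_3$, and
$\ax{bd}_3\in L_d$ because $L_d$ is tabular and its frames have depth at
most~$2$. So $\ax{bd}_3$ can be added to $B_d$, and both theorems hold already
in $\NExt(\TL{Grz}\oplus\ax{bd}_3)$. In contrast, every unimodal extension of
$\mathsf{Grz}\oplus\ax{bd}_3$ has the FMP, by Segerberg's theorem. Second, the
Knaster--Tarski theorem holds in every complete lattice, so the proof of
Lemma~\ref{lem:incomplete} works in every complete Boolean algebra with
operators. In condition~(2) of Theorem~\ref{thm:main}, Kripke completeness can
therefore be weakened to completeness with respect to such algebras.
\end{remark}

\end{document}
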